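\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LS}{\operatorname{LS}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Sharp Restricted Isometry Bound for Hard Thresholding Pursuit, with New Bounds for Subspace Pursuit and CoSaMP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Hard Thresholding Pursuit (HTP) recovers every $s$-sparse signal $x$ from $b=Ax$ whenever the restricted isometry constant (RIC) of $A$ satisfies
$$
\delta_{3s}(A)<2-\sqrt2 .
$$
This constant is optimal. For every $s\ge3$ and every $\delta>2-\sqrt2$, we give a matrix whose RICs of all orders are at most $\delta$, and an $s$-sparse signal on which HTP cycles forever. No choice of step sizes repairs the failure. The same method shows that Subspace Pursuit succeeds if $\delta_{3s}(A)<0.62$ and that CoSaMP succeeds if $\delta_{4s}(A)<0.6$. The previous constants for these two algorithms were $0.4859$ and $0.5102$. All three guarantees are stable under noise.
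\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{his} paper determines the optimal RIC bound for HTP. We begin with the setting. A vector $x\in\R^N$ is $s$-sparse if it has at most $s$ nonzero entries. In compressed sensing \cite{CRT,D} one tries to find such a vector from
$$
b=Ax+\xi ,
$$
where $A\in\R^{m\times N}$ is known and $\xi$ is a noise vector, possibly zero. We assume $N\ge2s$. Following Cand\`es and Tao \cite{CT}, the RIC $\delta_k(A)$ is the least $\delta\ge0$ for which every $k$-sparse $v$ satisfies
\begin{equation}\label{RIP}
(1-\delta)\|v\|^2\le\|Av\|^2\le(1+\delta)\|v\|^2 .
\end{equation}
All vector norms are Euclidean.

HTP \cite{F}, Subspace Pursuit (SP) \cite{DM} and CoSaMP \cite{NT} are the standard greedy algorithms that combine least squares steps with the removal of earlier choices. To describe them, put
$$
F(y):=\|b-Ay\|^2,\qquad g(y):=A^T(b-Ay).
$$
Let $\LS(S)$ be the minimizer of $F$ among the vectors supported in $S$. Let $v_S$ agree with $v$ on $S$ and vanish elsewhere. Let $L_k(v)$ be the index set of the $k$ largest entries of $v$ in modulus, with ties broken arbitrarily. The algorithms are as follows.

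\begin{itemize}
\item[] \textbf{Input}: $A$, $b$, $s$, and a set $S_0$ with $|S_0|\le s$ (normally $S_0=\emptyset$)
\item[] \textbf{Set}: $x^0=\LS(S_0)$
\item[] \textbf{HTP}, for $n=1,2,\ldots$
\begin{itemize}
\item $S_n=L_s\big(x^{n-1}+g(x^{n-1})\big)$
\item $x^n=\LS(S_n)$
\end{itemize}
\item[] \textbf{SP} ($\ell=s$) and \textbf{CoSaMP} ($\ell=2s$), for $n=1,2,\ldots$
\begin{itemize}
\item $U_n=S_{n-1}\cup L_\ell\big(g(x^{n-1})\big)$ and $w^n=\LS(U_n)$
\item $S_n=L_s(w^n)$, chosen inside $U_n$
\item $x^n=\LS(S_n)$ for SP, and $x^n=(w^n)_{S_n}$ for CoSaMP
\end{itemize}
\end{itemize}

We next recall the known RIC conditions. Foucart \cite{F} introduced HTP in 2011 and proved that $\delta_{3s}<1/\sqrt3\approx0.5774$ is sufficient. For SP, the original condition of Dai and Milenkovic \cite{DM} was relaxed several times, up to $\delta_{3s}<0.4859$ by Song, Xia and Liu \cite{SXL}. For CoSaMP, Needell and Tropp \cite{NT} required $\delta_{4s}\le0.1$, Foucart and Rauhut \cite{FR} obtained $0.4782$, and Zhao and Luo \cite{ZL} reached $0.5102$. Zhao and Luo also raised the bound for iterative hard thresholding, which is HTP without the least squares step, from $\delta_{3s}<1/\sqrt3$ to $\delta_{3s}<(\sqrt5-1)/2\approx0.618$. Variants of HTP continue to appear \cite{MZ}. To our knowledge, the bounds just listed are the best available for HTP, SP and CoSaMP, and the optimal constant was not known for any of the three.

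For Orthogonal Matching Pursuit (OMP), Mo \cite{M} found the optimal condition $\delta_{s+1}<1/\sqrt{s+1}$. His idea is to avoid estimating the correct and the wrong correlations separately. He controls them together by a weighted difference of two squares, with the weight tuned so that (\ref{RIP}) loses nothing on an explicit extremal matrix. We seek a similarly sharp condition for algorithms that can remove indices. The extremal object for HTP turns out to be a cycle of length two. We therefore apply a standard consequence of (\ref{RIP}) both to the error $x-x^n$ and to the step $x^{n+1}-x^n$, and we add the resulting inequalities with weights tuned to that cycle. Adding weighted quadratic inequalities to obtain a decreasing potential is a familiar device in convex optimization \cite{DT,LRP}, and the residual $F$ has served before as a potential for thresholding algorithms \cite{JTD}.

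Our results are the following.
\begin{itemize}
\item HTP recovers every $s$-sparse signal if $\delta_{3s}(A)<2-\sqrt2\approx0.5858$.
\item For each $s\ge3$, no larger constant is sufficient, whatever the order of the RIC. In particular, the bound $(\sqrt5-1)/2$ does not extend to HTP.
\item SP recovers every $s$-sparse signal if $\delta_{3s}(A)<0.62$, and CoSaMP does so if $\delta_{4s}(A)<0.6$. We do not claim that these two constants are optimal. Both exceed the optimal constant of HTP, which reverses the ranking suggested by the earlier bounds.
\end{itemize}

\section{Preliminaries}

Fix an $s$-sparse $x$ and a set $T$ of exactly $s$ indices that contains its support. We write $\chi_S$ for the indicator function of $S$. If $y=\LS(S)$, then $g(y)$ vanishes on $S$. For all $y,y'$ we have
\begin{equation}\label{energy}
g(y)-g(y')=A^TA(y'-y),\qquad
F(y)-F(y')=\la g(y)+g(y'),\,y'-y\ra .
\end{equation}
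Given a parameter $\nu\in(0,1)$, define
$$
q(a,c):=2ac-c^2-\nu a^2=(1-\nu)a^2-(c-a)^2,\qquad
Q_\Omega(h,d):=\sum_{i\in\Omega}q(h_i,d_i).
$$

We need three lemmas. The first is the standard estimate $\|(A^TAh-h)_\Omega\|\le\delta_{|\Omega|}\|h\|$, see \cite{FR}, written in a form that can be used coordinate by coordinate.

\begin{lem}\label{lem1}
Let $\delta=\delta_k(A)$ and suppose that $\varepsilon:=(1-\nu-\delta^2)/2>0$. If $|\Omega|\le k$ and $y,y'$ are supported in $\Omega$, then
\begin{equation}\label{step}
Q_\Omega\big(y'-y,\,g(y)-g(y')\big)\ge2\varepsilon\|y'-y\|^2 .
\end{equation}
If also $T\subseteq\Omega$, then
\begin{equation}\label{error}
Q_\Omega\big(x-y,\,g(y)\big)\ge\varepsilon\|x-y\|^2-3\varepsilon^{-1}\|\xi\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $h$ be supported in $\Omega$ and put $v=(A^TAh-h)_\Omega$. For $t>0$,
$$
\|A(th+v)\|^2-\|A(th-v)\|^2=4t\la h,v\ra+4t\|v\|^2 .
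$$
By (\ref{RIP}), the left side is at most $4t\la h,v\ra+2\delta(t^2\|h\|^2+\|v\|^2)$. If $v\neq0$, the weight $t=\|v\|/\|h\|$ gives $\|v\|\le\delta\|h\|$, and this is trivial if $v=0$. Taking $h=y'-y$ proves (\ref{step}).

Now take $h=x-y$. Since $g(y)=A^TAh+A^T\xi$ and $\|(A^T\xi)_\Omega\|\le\sqrt2\|\xi\|$, we get
$$
\|(g(y)-h)_\Omega\|^2\le\big(\delta\|h\|+\sqrt2\|\xi\|\big)^2
\le(\delta^2+\varepsilon)\|h\|^2+(2+2\varepsilon^{-1})\|\xi\|^2 .
$$
As $\varepsilon\le1/2$, this proves (\ref{error}).
\end{proof}

Mo's selection lemma for OMP can be read off from this form. Take $\xi=0$, $x\ne0$, $\nu=s/(s+1)$, $g=g(0)$ and $\Omega=T\cup\{j\}$ with $j\notin T$. If $|g_j|\ge\max_{i\in T}|g_i|$, then $Q_\Omega(x,g)\le-\|g_T-\nu x\|^2/\nu\le0$. By (\ref{step}), this is impossible when $\delta_{s+1}<1/\sqrt{s+1}$.

The next lemma is the corresponding completion of squares for HTP. Its weights are
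\begin{equation}\label{weights}
\tau=\sqrt2-1,\quad
\nu=1-(2-\sqrt2)^2=4\sqrt2-5,\quad
\lambda=\frac{\tau}{4},\quad
\mu=\frac{\nu-\tau}{2},\quad
\kappa=\tau\nu .
\end{equation}
All of them are positive. Define the potential
$$
V(S):=\kappa\|x_{T\setminus S}\|^2+\mu F(\LS(S)).
$$

\begin{lem}\label{lem2}
Use the weights (\ref{weights}). Let $y=\LS(S)$, $S'=L_s(y+g(y))$, $y'=\LS(S')$ and $\Omega=T\cup S\cup S'$. Then
$$
V(S)-V(S')\ge Q_\Omega\big(x-y,\,g(y)\big)+\lambda\,Q_\Omega\big(y'-y,\,g(y)-g(y')\big).
$$
\end{lem}

\begin{proof}
Write $g=g(y)$, $g'=g(y')$, $z=y+g$ and $z'=y'+g'$. For $i\in\Omega$ put
$$
\begin{aligned}
\phi_i:={}&q(x_i-y_i,g_i)+\lambda q(y_i'-y_i,g_i-g_i')-\mu(g_i+g_i')(y_i'-y_i)\\
&+\kappa x_i^2\big(\chi_S(i)-\chi_{S'}(i)\big)+\nu z_i^2\big(\chi_{S'}(i)-\chi_T(i)\big).
\end{aligned}
$$
By (\ref{energy}),
$$
\sum_{i\in\Omega}\phi_i=Q_\Omega(x-y,g)+\lambda Q_\Omega(y'-y,g-g')+V(S')-V(S)+\nu\big(\|z_{S'}\|^2-\|z_T\|^2\big).
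$$
The last term is nonnegative by the choice of $S'$. It is therefore enough to show that every $\phi_i\le0$.

We fix $i$ and drop it from the notation. The pair $(y,g)$ equals $(z,0)$ if $i\in S$ and $(0,z)$ otherwise. The same holds for the primed quantities. Also $x=0$ whenever $\chi_T=0$.

\emph{Case 1: $i\in S\cap S'$.} Here
$$
\phi=-\nu(x-z)^2-\lambda\nu(z'-z)^2+\nu z^2(1-\chi_T).
$$
The last term either vanishes or cancels the first, so $\phi\le0$.

\emph{Case 2: $i\notin S\cup S'$.} Then $i\in T$ and
$$
\phi=2xz-\nu x^2-(1+\nu)z^2-\lambda(z-z')^2 .
$$
Since $\nu(1+\nu)>1$, we have $\phi\le0$.

\emph{Case 3: $i\in S'\setminus S$.} Put $\gamma:=\nu+\kappa=\sqrt2\,\nu<1$. Since $2\lambda-\mu=\tau^2/2$,
$$
\phi=2xz-\gamma x^2-(1+\lambda)z^2+\frac{\tau^2}{2}zz'-\frac{\tau\nu}{4}z'^2+\nu z^2(1-\chi_T).
$$
The two terms that contain $z'$ add up to at most $\tau^3z^2/(4\nu)$. Moreover,
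$$
1+\lambda-\frac{\tau^3}{4\nu}=\frac{(7\sqrt2-7)-(5\sqrt2-7)}{4\nu}=\frac1\gamma .
$$
Hence $\phi\le-(z-\gamma x)^2/\gamma$ if $i\in T$, and $\phi\le(\nu-1/\gamma)z^2\le0$ if $i\notin T$.

\emph{Case 4: $i\in S\setminus S'$.} Since $2\lambda+\mu=\nu/2$,
$$
\phi=-\nu(x-z)^2+\tau\nu x^2-\frac{\tau\nu}{4}z^2+\frac{\nu}{2}zz'-\frac{\tau}{4}z'^2-\nu z^2\chi_T .
$$
The two terms that contain $z'$ add up to at most $\nu^2z^2/(4\tau)$. Using $\nu/\tau-\tau=4-2\sqrt2$, we find
$$
\phi/\nu\le-(x-z)^2+\tau x^2+\big(1-1/\sqrt2-\chi_T\big)z^2 .
$$
If $i\notin T$, the right side is $-z^2/\sqrt2$. If $i\in T$, it is $-\big(z-(2-\sqrt2)x\big)^2/(2-\sqrt2)$. Thus $\phi\le0$ in this case too.
\end{proof}

For SP and CoSaMP we use other weights, namely
\begin{equation}\label{weights2}
\begin{array}{l|cccc}
 & \nu & \lambda & \beta & \sigma\\ \hline
\text{SP} & 1-0.62^2 & 0.53 & 1.57 & \beta\nu\\
\text{CoSaMP} & 1-0.6^2 & 1/2 & 5/3 & \beta\nu-\lambda^2/(1+\lambda)=0.9
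\end{array}
\end{equation}
Both rows satisfy
\begin{align}
\big(\beta(1-\nu)+\lambda\big)\Big(1+\frac1\beta+\frac1\lambda\Big)&\le4,\label{c1}\\
\lambda\nu(1+\beta+\lambda)&\ge1,\label{c2}\\
\frac{(1+\lambda)^2}{\nu(1+\lambda)+\sigma}+\frac{\lambda^2}{\beta\nu}&\le1+\lambda .\label{c3}
\end{align}
Indeed, the three left sides are $3.994\ldots$, $1.011\ldots$, $1.517\ldots$ for SP, and $3.96$, $1.013\ldots$, $1.444\ldots$ for CoSaMP.

\begin{lem}\label{lem3}
Consider SP with $k=3s$ or CoSaMP with $k=4s$, and use the weights (\ref{weights2}). Suppose that $\varepsilon:=(1-\nu-\delta_k(A)^2)/2>0$. Put
$$
\Lambda_n:=2F(x^n)-\|g(x^n)_{T\cup S_n}\|^2,\qquad
W_n:=2F(w^n)+\nu\|(w^n)_{U_n\setminus S_n}\|^2 .
$$
Then for all $n\ge1$,
$$
W_n\le\Lambda_{n-1}
\qquad\text{and}\qquad
\Lambda_n\le W_n-\varepsilon\|x-w^n\|^2+6\varepsilon^{-1}\|\xi\|^2 .
$$
\end{lem}

\begin{proof}
Write $U=U_n$, $S=S_n$, $P=U\setminus S$, $w=w^n$ and $f=g(w)$. Then $f_U=0$.

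Apply (\ref{step}) on the set $U$ to the vectors $x^{n-1}$ and $w$. Together with (\ref{energy}), it gives
$$
2F(x^{n-1})-2F(w)\ge\|g(x^{n-1})_U\|^2+\nu\|w-x^{n-1}\|^2 .
$$
The vector $g(x^{n-1})_{T\cup S_{n-1}}$ is $\ell$-sparse. For CoSaMP this is clear, and for SP it holds because $g(x^{n-1})$ vanishes on $S_{n-1}$. Its norm is therefore at most $\|g(x^{n-1})_U\|$. Also $\|w-x^{n-1}\|\ge\|w_P\|$, since $w_S$ is a best $s$-sparse approximation of $w$. This proves $W_n\le\Lambda_{n-1}$.

For the second inequality, write $y=x^n$, $g=g(y)$ and $\Omega=T\cup U$. Note that $|\Omega|\le k$. On $S$ we have $g=0$ for SP and $y=w$ for CoSaMP. In both cases (\ref{energy}) gives
\begin{align}
F(y)-F(w)&=\la g_P,w_P\ra,\label{id1}\\
\la x-w,\,g-f\ra&=\la f-A^T\xi,\,w-y\ra=-\la\xi,A(w-y)\ra .\label{id2}
\end{align}
For $i\in\Omega$, again with the index dropped, define
$$
\begin{aligned}
\psi:={}&(2gw-\nu w^2)\chi_P-g^2\chi_{T\cup S}+\beta q(x-w,f)+\lambda q(w-y,g-f)\\
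&+2\lambda(x-w)(g-f)+\sigma w^2(\chi_S-\chi_T).
\end{aligned}
$$
We claim that $\psi\le0$.

\emph{Case 1: $i\in T\setminus U$.} Here $w=y=0$, and
$$
\psi=\big(\beta(1-\nu)+\lambda\big)x^2-g^2-\beta(x-f)^2-\lambda(x+f-g)^2 .
$$
The numbers $g$, $x-f$ and $x+f-g$ add up to $2x$. The Cauchy--Schwarz inequality and (\ref{c1}) give $\psi\le0$.

\emph{Case 2: $i\in P\setminus T$.} Here $x=y=f=0$. By (\ref{c2}),
$$
\psi=2gw-\lambda g^2-\nu(1+\beta+\lambda)w^2\le0 .
$$

\emph{Case 3: $i\in P\cap T$.} Here $y=f=0$, and
$$
\psi=2(1+\lambda)gw-\big(\nu(1+\lambda)+\sigma\big)w^2+2\lambda g(x-w)-\beta\nu(x-w)^2-(1+\lambda)g^2 .
$$
Maximize separately over $w$ and $x-w$. The result is nonpositive by (\ref{c3}).

\emph{Case 4: $i\in S$.} Here $f=0$ and $w^2(1-\chi_T)\le(x-w)^2$. For SP we have $g=0$, so $\psi\le(\sigma-\beta\nu)(x-w)^2=0$. For CoSaMP we have $y=w$, so
$$
\psi\le-(1+\lambda)g^2+2\lambda g(x-w)-\frac{\lambda^2}{1+\lambda}(x-w)^2\le0 .
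$$

This proves the claim. We return to vector notation and sum over $\Omega$. By (\ref{id1}), (\ref{id2}) and $\|w_S\|\ge\|w_T\|$,
$$
\Lambda_n-W_n\le-\beta Q_\Omega(x-w,f)-\lambda Q_\Omega(w-y,g-f)+2\lambda\la\xi,A(w-y)\ra .
$$
Finally, $2\la\xi,A(w-y)\ra\le2\varepsilon\|w-y\|^2+\varepsilon^{-1}\|\xi\|^2$. Lemma~\ref{lem1} now gives the second inequality, because $\beta\ge1$ and $3\beta+\lambda\le6$.
\end{proof}

\section{Main Results}

We first treat HTP. In the proofs, $C$ denotes a constant that depends only on the RIC in the hypothesis and may change from line to line.

\begin{thm}\label{thm1}
Suppose that
$$
\delta_{3s}(A)<2-\sqrt2 .
$$
There are $\rho<1$ and $C$, depending only on $\delta_{3s}(A)$, such that for every $s$-sparse $x$, every $\xi$ and every starting set $S_0$, the iterates of HTP satisfy
\begin{equation}\label{conv}
\|x-x^n\|\le C\rho^n\|x\|+C\|\xi\|\qquad(n\ge1).
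\end{equation}
If $\xi=0$, then $x^n=x$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
Use the weights (\ref{weights}) and $k=3s$. The hypothesis says precisely that $\varepsilon>0$ in Lemma~\ref{lem1}. By Lemmas~\ref{lem1} and~\ref{lem2},
$$
V(S_{n+1})\le V(S_n)-\varepsilon\|x-x^n\|^2+3\varepsilon^{-1}\|\xi\|^2 .
$$
We have $\|x_{T\setminus S_n}\|\le\|x-x^n\|$ and $F(x^n)\le4\|x-x^n\|^2+2\|\xi\|^2$. Since $\kappa+4\mu<1$, it follows that $V(S_n)\le\|x-x^n\|^2+\|\xi\|^2$. Hence
$$
V(S_{n+1})\le(1-\varepsilon)V(S_n)+C\|\xi\|^2 .
$$
Moreover, $V(S_0)\le\kappa\|x\|^2+\mu\|b\|^2\le C(\|x\|^2+\|\xi\|^2)$, and
$$
\sqrt{1-\delta_{3s}(A)}\,\|x-x^n\|\le\sqrt{F(x^n)}+\|\xi\|\le\sqrt{V(S_n)/\mu}+\|\xi\| .
$$
This proves (\ref{conv}) with $\rho=\sqrt{1-\varepsilon}$. The iterates range over a finite set, so for $\xi=0$ they are eventually equal to $x$.
\end{proof}

\begin{thm}\label{thm2}
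Let $s\ge3$, $N\ge2s$ and $2-\sqrt2<\delta<1$. There are a matrix $A\in\R^{N\times N}$ with
$$
\delta_k(A)\le\delta\quad\text{for all }k
$$
and an $s$-sparse $x$ such that HTP, run on $b=Ax$ from $S_0=\emptyset$, alternates forever between two wrong supports. This holds however ties are broken.
\end{thm}

\begin{proof}
Choose $\theta>2-\sqrt2$ and $0<\eta\le1/2$ with $\theta+2\eta\le\delta$. The matrix
$$
R=\begin{pmatrix}
1/2&-1/2&1/\sqrt2\\
-1/2&1/2&1/\sqrt2\\
1/\sqrt2&1/\sqrt2&0
\end{pmatrix}
$$
is symmetric and satisfies $R^2=I_3$. With $e_1,\ldots,e_N$ the canonical basis, put
$$
A=\begin{pmatrix}(I_3+\theta R)^{1/2}&0\\0&I_{N-3}\end{pmatrix}+\eta\,e_4e_3^T,
\qquad
x=e_1+e_2+\eta^{-1}(e_4+\cdots+e_{s+1}).
$$
For $v\in\R^N$ and $\bar v=(v_1,v_2,v_3)^T$,
$$
\|Av\|^2=\bar v^T(I_3+\theta R)\bar v+(v_4+\eta v_3)^2+\sum_{j\ge5}v_j^2 .
$$
Thus every RIC of $A$ is at most $\theta+\eta+\eta^2\le\delta$.

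Let $J_i=\{1,\ldots,s+1\}\setminus\{i\}$. The support of $x$ is $J_3$. We have
$$
g(0)=e_1+e_2+(1+\sqrt2\,\theta)e_3+\eta^{-1}(e_4+\cdots+e_{s+1}),
$$
so $S_1$ is $J_1$ or $J_2$. The example is symmetric in the indices $1$ and $2$. It therefore remains to show that $S_n=J_1$ implies $S_{n+1}=J_2$.

Define $y$, supported in $J_1$, by
$$
y_2=\frac{2-2\theta}{2-\theta},\qquad
y_3=\frac{\sqrt2\,\theta}{2-\theta},\qquad
y_4=\eta^{-1}-\eta y_3,\qquad
y_j=\eta^{-1}\quad(5\le j\le s+1).
$$
For $v=x-y$, the vector $\bar v$ is $2/(2-\theta)$ times the first column of $I_3-\theta R$. Also $v_4+\eta v_3=0$, and $v_j=0$ for $j\ge5$. Since $(I_3+\theta R)(I_3-\theta R)=(1-\theta^2)I_3$, we obtain
$$
g(y)=\frac{2-2\theta^2}{2-\theta}\,e_1 .
$$
This vanishes on $J_1$, so $y=\LS(J_1)$.

The vector $z=y+g(y)$ is positive on $\{1,\ldots,s+1\}$ and zero elsewhere. We have $z_2<z_1$, and $z_2<1<z_j$ for $4\le j\le s+1$. Finally, $z_2<z_3$ is equivalent to $\theta>2-\sqrt2$. Hence $L_s(z)=J_2$.
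\end{proof}

\begin{rem}
The failure persists if the selection step is replaced by $L_s(x^{n-1}+t_ng(x^{n-1}))$ with arbitrary, possibly adaptive, step sizes $t_n>0$. The first selection is unchanged. From $J_1$, the step size affects only $z_1$, so the discarded index is $1$ or $2$, and the same is true from $J_2$. The wrong index $3$ is never removed.
\end{rem}

\begin{rem}
The inequality in Theorem~\ref{thm1}, which allows any starting set, must be strict for every $s\ge2$. Take $\theta=2-\sqrt2$ and $\eta=0$ in the matrix above, with $x=e_1+e_2+2\sum_{j=4}^{s+1}e_j$ and $S_0=J_1$. Then $\delta_{3s}(A)=2-\sqrt2$ and $z_2=z_3$, so HTP may follow the same cycle. On this cycle the squares in Cases 3 and 4 of Lemma~\ref{lem2} vanish. The weights (\ref{weights}) were chosen to make this happen.
\end{rem}

We now turn to the other two algorithms.

\begin{thm}\label{thm3}
The conclusions of Theorem~\ref{thm1} hold for SP if
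$$
\delta_{3s}(A)<0.62,
$$
and for CoSaMP, with constants depending only on $\delta_{4s}(A)$, if
$$
\delta_{4s}(A)<0.6 .
$$
\end{thm}

\begin{proof}
In either case $\varepsilon>0$ in Lemma~\ref{lem3}, and so
$$
W_{n+1}\le\Lambda_n\le W_n-\varepsilon\|x-w^n\|^2+6\varepsilon^{-1}\|\xi\|^2 .
$$
Since $x$ is $s$-sparse, $\|(w^n)_{U_n\setminus S_n}\|\le\|x-w^n\|$. Together with $F(w^n)\le4\|x-w^n\|^2+2\|\xi\|^2$, this gives $W_n\le9\|x-w^n\|^2+4\|\xi\|^2$. Hence
$$
W_{n+1}\le(1-\varepsilon/9)W_n+C\|\xi\|^2,\qquad W_1\le\Lambda_0\le2\|b\|^2 .
$$
As $F(w^n)\le W_n$, the lower bound in (\ref{RIP}) yields (\ref{conv}) with $w^n$ in place of $x^n$.

Next, $\|x-(w^n)_{S_n}\|\le2\|x-w^n\|$. This proves (\ref{conv}) for CoSaMP. For SP we also use $F(x^n)\le F((w^n)_{S_n})$, which by (\ref{RIP}) gives $\|x-x^n\|\le C\|x-(w^n)_{S_n}\|+C\|\xi\|$. Each $x^n$ is determined by the pair $(U_n,S_n)$, so exact recovery for $\xi=0$ follows as before.
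\end{proof}

In particular, take $\delta=0.59$ in Theorem~\ref{thm2}. For the resulting matrix, SP and CoSaMP recover every $s$-sparse signal and HTP does not.

\begin{rem}
The constant $0.62$ in Theorem~\ref{thm3} cannot be raised above $2/3$, since that theorem allows any starting set. Let $s=2$, $p=(0,1,1,0,0)^T$, $v=(0,1,-1,-1,-1)^T$ and
$$
A^TA=I_5+\tfrac13\big(pp^T-e_1v^T-ve_1^T\big).
$$
The vectors $p$, $v$, $e_1$ are orthogonal, so all RICs are at most $2/3$. Let $x=(3,2,0,0,0)^T$, $\xi=0$ and $S_0=\{4,5\}$. Then $x^0=(0,0,0,1,1)^T$ and $g(x^0)=\frac53(1,1,1,0,0)^T$. SP may choose $U_1=\{2,3,4,5\}$, which gives $w^1=(0,1,1,1,1)^T$. It may then choose $S_1=S_0$ and repeat these choices forever. The exact constants for SP and CoSaMP remain open.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CRT} E.~J. Cand\`es, J.~Romberg and T.~Tao, ``Robust uncertainty principles: Exact signal reconstruction from highly incomplete frequency information,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

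\bibitem{CT} E.~J. Cand\`es and T.~Tao, ``Decoding by linear programming,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{DM} W.~Dai and O.~Milenkovic, ``Subspace pursuit for compressive sensing signal reconstruction,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{D} D.~L. Donoho, ``Compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.

\bibitem{DT} Y.~Drori and M.~Teboulle, ``Performance of first-order methods for smooth convex minimization: A novel approach,'' \emph{Math. Program.}, vol.~145, 2014.

\bibitem{F} S.~Foucart, ``Hard thresholding pursuit: An algorithm for compressive sensing,'' \emph{SIAM J. Numer. Anal.}, vol.~49, 2011.

\bibitem{FR} S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013, ch.~6.

\bibitem{JTD} P.~Jain, A.~Tewari and I.~S. Dhillon, ``Orthogonal matching pursuit with replacement,'' in \emph{Advances in Neural Information Processing Systems}, 2011.

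\bibitem{LRP} L.~Lessard, B.~Recht and A.~Packard, ``Analysis and design of optimization algorithms via integral quadratic constraints,'' \emph{SIAM J. Optim.}, vol.~26, 2016.

\bibitem{MZ} N.~Meng and Y.-B. Zhao, ``Scaled-gradient hard thresholding algorithms for sparse signal recovery,'' arXiv:2610.41302, 2026.

\bibitem{M} Q.~Mo, ``A sharp restricted isometry constant bound of orthogonal matching pursuit,'' arXiv:1501.01708, 2015.

\bibitem{NT} D.~Needell and J.~A. Tropp, ``CoSaMP: Iterative signal recovery from incomplete and inaccurate samples,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~26, 2009.

\bibitem{SXL} C.-B. Song, S.-T. Xia and X.-J. Liu, ``Improved analysis for subspace pursuit algorithm in terms of restricted isometry constant,'' \emph{IEEE Signal Process. Lett.}, vol.~21, 2014.

\bibitem{ZL} Y.-B. Zhao and Z.-Q. Luo, ``Improved RIP-based bounds for guaranteed performance of two compressed sensing algorithms,'' \emph{Sci. China Math.}, vol.~66, 2023.

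\end{thebibliography}

\end{document}
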